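\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\Re e\,}
\DeclareMathOperator*{\E}{\mathbb E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Coefficients of a given sign for $GL_m$]
{Kloosterman sums and the number of coefficients of a given sign of automorphic $L$-functions for $GL_m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a self-contragredient unitary cuspidal representation of $GL_m(\A_\Q)$, $m\ge2$. We prove unconditionally that, among the first $x$ Dirichlet coefficients of $L(s,\pi)$, there are $\gg x^{11/(8m)-\varepsilon}$ of each sign. For $m=4$ we obtain $\gg x^{1/2}/\log x$. The main tool is a fourth moment estimate for sums of hyper-Kloosterman sums over products of primes from an arbitrary sparse set, on average over moduli with many prime factors.
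\end{abstract}
\maketitle

\section{Introduction}

Let $\pi$ be an irreducible unitary cuspidal representation of $GL_m(\A_\Q)$, where $m\ge 2$. For $\re s>1$ its $L$-function is
\[
L(s,\pi)=\prod_p\prod_{1\le j\le m}\Big(1-\frac{\alpha_\pi(p,j)}{p^s}\Big)^{-1}
=\sum_{n\ge1}\frac{\lambda_\pi(n)}{n^s},
\]
and its Archimedean factor has the form
\[
L_\infty(s,\pi)=\pi^{-ms/2}\prod_{1\le j\le m}\Gamma\Big(\frac{s-\mu_\pi(j)}2\Big).
\]
By Kim \& Sarnak \cite[Appendix 2]{Kim} and Luo, Rudnick \& Sarnak \cite{LRS}, the local parameters satisfy
\begin{equation}\label{LRS}
|\alpha_\pi(p,j)|\le p^{\theta_m},\qquad \re\mu_\pi(j)\le\theta_m
\end{equation}
for some $\theta_m\le \frac12-\frac1{m^2+1}$. The Generalized Ramanujan Conjecture (GRC) predicts that $\theta_m=0$ is admissible.

If $\pi$ is self-contragredient, the coefficients $\lambda_\pi(n)$ are real, and Qu \cite{Qu} showed that each sign occurs infinitely often. We study the counting functions
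\[
\mathscr N_\pi^{\pm}(x):=\big|\{n\le x:\ \pm\lambda_\pi(n)>0\}\big|.
\]
Liu \& Wu \cite{LiuWu} (see also Jia \cite{Jia}) proved that
\begin{equation}\label{LW}
\mathscr N_\pi^\pm(x)\gg_\pi x^{1-2\theta_m}(\log x)^{2/m-2}
\end{equation}
for large $x$. For $m\ge5$ they assumed Hypothesis H of Rudnick \& Sarnak \cite{RS}, which has since been established for all $m$ by Jiang \cite{Jiang}. Lau, Liu \& Wu \cite{LLW} found a sign change in every interval $[x-cx^{1-1/m},x+cx^{1-1/m}]$ with $x$ large, where $c=c(\pi)$, and so obtained
\begin{equation}\label{LLW}
\mathscr N_\pi^\pm(x)\gg_\pi x^{1/m}.
\end{equation}
Recently J\"a\"asaari \cite{Jaa} considered Hecke--Maass forms for $SL_m(\Z)$. He replaced the logarithmic factor in \eqref{LW} by $(\log x)^{-1}$, and proved that $\mathscr N^\pm_\pi(x)\gg x(\log x)^{1/m^2-1}$ under GRC. For $m=2,3$ he obtained the latter bound unconditionally; for $m=2$ see also Matom\"aki \& Radziwi\l\l\ \cite{MR}. These unconditional results depend on a bound for the fourth moment of $\lambda_\pi(p)$, which is not available in general. For $m\ge4$, \eqref{LLW} is the best general bound that we have found in the literature.

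Our main result is the following.

\begin{theorem}\label{thm1}
Let $m\ge2$ and let $\pi$ be a self-contragredient irreducible unitary cuspidal representation of $GL_m(\A_\Q)$. For every $\varepsilon>0$ we have, unconditionally,
\[
\mathscr N_\pi^\pm(x)\gg_{\pi,\varepsilon}x^{11/(8m)-\varepsilon}\qquad(x\ge x_0(\pi,\varepsilon)).
\]
\end{theorem}

When $m=4$, known cases of functoriality give a better exponent.

\begin{theorem}\label{thm2}
Let $\pi$ be a self-contragredient irreducible unitary cuspidal representation of $GL_4(\A_\Q)$. Then
\[
\mathscr N_\pi^\pm(x)\gg_\pi x^{1/2}(\log x)^{-1}\qquad(x\ge x_0(\pi)).
\]
\end{theorem}

\begin{remark}
The expected exponent is $1-\varepsilon$ for every $m$, and we do not reach it. The obstacle is that the Rankin--Selberg sum $\sum_{n\le x}|\lambda_\pi(n)|^2$ might be carried by a thin set of very large coefficients, all the other coefficients being zero. Our theorems limit how thin such a set can be.
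\end{remark}

The key step towards Theorem \ref{thm1} is the lower bound
\[
\sum_{n\le x}|\lambda_\pi(n)|\gg_{\pi,\varepsilon}x^{1/2+11/(16m)-\varepsilon},
\]
which holds whether or not $\pi$ is self-contragredient (Theorem \ref{thm4} below). Its proof is an uncertainty principle in the spirit of Donoho \& Stark \cite{DS}. The functional equations of the twists of $\pi$ by characters modulo $q$ relate two sums of coefficients through a transform whose kernel is a hyper-Kloosterman sum. If the coefficients were too sparse, the transform of the shorter sum would be concentrated on few residue classes. We exclude this by a fourth moment estimate (Theorem \ref{thm3} in Section 2). That estimate involves no automorphic forms and may be useful elsewhere.

Several ingredients have antecedents. Kowalski \& Ricotta \cite{KR} used sums of products of hyper-Kloosterman sums to compute moments of $GL_m$ coefficients in arithmetic progressions. The treatment of bilinear forms over arbitrary sets by H\"older's inequality and complete sums is classical for characters, and was developed for trace functions by Xi \cite{Xi}. Averages over factorable moduli were used for twists of $GL_m$ $L$-functions by Luo \cite{Luo}. Our proof of Theorem \ref{thm3} is an induction that alternates between two steps: one adds prime factors to the modulus, and the other adds prime factors to the variable of summation.

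\section{Mean values of sums of Kloosterman sums}

Fix $m\ge2$ and $C\ge2$, and let $P$ be a large integer. Let $\mathscr L$ be the set of all primes in $(P,2P]$, and let $\mathscr P$ be \emph{any} set of exactly $P$ primes in $(2P,P^C]$. We define
\begin{align*}
\mathscr Q_d&:=\{\text{products of $d$ distinct primes of $\mathscr L$}\},\\
\mathscr B_j&:=\{\text{products of $j$ primes of $\mathscr P$, not necessarily distinct}\}.
\end{align*}
We write $G_q:=(\Z/q\Z)^\times$, and $\E$ denotes the average over a finite set. The notation $X\lessapprox Y$ means that $X\ll_\varepsilon P^\varepsilon Y$ for every $\varepsilon>0$. In this section the implied constants may depend on $m$, on $C$ and on the numbers of prime factors involved, but not on $P$ or $\mathscr P$.

A non-zero integer $n$ with $|n|\le P^{O(1)}$ has $O(1)$ prime factors in $\mathscr L$. For such $n$ we therefore have
\begin{equation}\label{div}
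\E_{q\in\mathscr Q_d}\mathbf 1_{q\mid n}\ll|\mathscr Q_d|^{-1}\lessapprox P^{-d}.
\end{equation}

Let $\tau(\chi)$ be the Gauss sum of $\chi$. For $\ell\in\mathscr L$ and $a\in G_\ell$ put
\begin{equation}\label{defK}
K_\ell(a):=\frac{\sqrt\ell}{\ell-1}\sum_{\substack{\chi\bmod\ell\\ \chi\ne\chi_0}}
\Big(\frac{\tau(\chi)}{\sqrt\ell}\Big)^m\overline\chi(a),
\end{equation}
and for $q\in\mathscr Q_d$ and $a\in G_q$ put $K_q(a):=\prod_{\ell\mid q}K_\ell(a)$. By orthogonality,
\[
K_\ell(a)=\ell^{(1-m)/2}\bigg(\sum_{x_1\cdots x_m\equiv a\,(\ell)}
\mathrm e^{2\pi\mathrm i(x_1+\cdots+x_m)/\ell}-\frac{(-1)^m}{\ell-1}\bigg).
\]
Thus $K_\ell$ differs from the normalized hyper-Kloosterman sum by $O(\ell^{-3/2})$. This formula and Deligne's bound give
\begin{equation}\label{Kbasic}
K_\ell(a)\ll1,\qquad \overline{K_\ell(a)}=K_\ell((-1)^ma).
\end{equation}

The aim of this section is to prove the following estimate.

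\begin{theorem}\label{thm3}
Let $h\in\{1,2,4,8,\dots\}$, $j=3(h-1)$ and $d\ge8h$. For any complex numbers $\gamma_b\ll P^{-j/2}$, independent of $q$, we have
\[
\E_{q\in\mathscr Q_d}\ \E_{a\in G_q}\Big|\sum_{b\in\mathscr B_j}\gamma_bK_q(ab)\Big|^4\lessapprox1 .
\]
\end{theorem}

For a quadruple $\mathbf b=(b_1,b_2,b_3,b_4)$ of integers prime to $\ell$, set
\[
c_\ell(\mathbf b):=\E_{a\in G_\ell}K_\ell(ab_1)K_\ell(ab_2)\overline{K_\ell(ab_3)K_\ell(ab_4)}.
\]
By \eqref{Kbasic} and the substitution $a\mapsto(-1)^ma$, this number is bounded and real. The first lemma rests on the work of Deligne and Katz. It is the case of Fouvry, Kowalski \& Michel \cite[Corollary 1.6 and \S3]{FKM} concerning dilates of the Kloosterman sheaf.

\begin{lemma}\label{FKM}
Suppose that there is an index $i$ such that $b_i\not\equiv\pm b_{i'}\pmod\ell$ for all $i'\ne i$. Then $c_\ell(\mathbf b)\ll_m\ell^{-1/2}$.
\end{lemma}

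Used directly, Lemma \ref{FKM} gives the bound of Theorem \ref{thm3} when $d\ge4j$. The theorem allows $d/j$ to be arbitrarily close to $8/3$.

The next lemma compares a power of a sum with a sum over distinct indices. We shall apply it both to $\mathscr L$ and to $\mathscr P$.

\begin{lemma}\label{distinct}
Let $u,v\ge0$ and $w=u+v\ge2$. For complex numbers $z_1,\dots,z_n$ put $Z=\sum_iz_i$, $\sigma=(\sum_i|z_i|^2)^{1/2}$ and
\[
H=\sum_{i_1,\dots,i_w\ \mathrm{distinct}}z_{i_1}\cdots z_{i_u}\overline{z_{i_{u+1}}\cdots z_{i_w}}.
\]
Then $|H-Z^u\overline Z{}^v|\le\frac12|Z|^w+O_w(\sigma^w)$.
\end{lemma}

\begin{proof}
Inclusion-exclusion expresses $H$ as a linear combination of terms indexed by the partitions of $\{1,\dots,w\}$, with coefficients $O_w(1)$. Each term is a product of one sum for each block. The partition into singletons gives $Z^u\overline Z{}^v$. A singleton contributes a factor of modulus $|Z|$, and a block of size $t\ge2$ contributes a factor of modulus at most $\sum_i|z_i|^t\le\sigma^t$. Hence
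\[
H-Z^u\overline Z{}^v\ll_w\sum_{0\le s\le w-2}|Z|^s\sigma^{w-s}.
\]
If $|Z|/\sigma$ exceeds a suitable constant, this bounds the difference by $\frac12|Z|^w$. Otherwise it bounds it by $O_w(\sigma^w)$.
\end{proof}

The induction is carried out on the sums with positive coefficients
\[
g_{q,j}(a):=P^{-j/2}\sum_{p_1,\dots,p_j\in\mathscr P}K_q(ap_1\cdots p_j)
=P^{-j/2}\sum_{b\in\mathscr B_j}t(b)K_q(ab),
\]
where $1\le t(b)\le j!$, and on their moments
\[
M(j,d):=\E_{q\in\mathscr Q_d}\ \E_{a\in G_q}|g_{q,j}(a)|^4.
\]
The step that enlarges the modulus is a majorant principle.

\begin{lemma}\label{stepA}
Let $d\ge d_0\ge2$ with $d_0$ even, and let $\gamma_b\ll P^{-j/2}$. Then
\[
\E_{q\in\mathscr Q_d}\ \E_{a\in G_q}\Big|\sum_{b\in\mathscr B_j}\gamma_bK_q(ab)\Big|^4
\lessapprox1+P^{-(d-d_0)/2}\big(M(j,d_0)+P^{2j-d_0}\big).
\]
\end{lemma}

\begin{proof}
For $\mathbf b\in\mathscr B_j^4$ put
\[
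c(\mathbf b):=\E_{\ell\in\mathscr L}c_\ell(\mathbf b),\qquad
\kappa_d(\mathbf b):=\E_{q\in\mathscr Q_d}\prod_{\ell\mid q}c_\ell(\mathbf b),\qquad
t(\mathbf b):=\prod_{1\le i\le 4}t(b_i).
\]
By the Chinese remainder theorem, the moment to be estimated is
\[
M:=\sum_{\mathbf b\in\mathscr B_j^4}\gamma_{b_1}\gamma_{b_2}\overline{\gamma_{b_3}\gamma_{b_4}}\,\kappa_d(\mathbf b).
\]
Call $\mathbf b$ \emph{generic} if one of its entries differs from the other three, and let $\sum'$ denote a sum over generic quadruples. At most $3P^{2j}$ quadruples are not generic. Hence
\begin{gather}
M\ll1+P^{-2j}\sideset{}{'}\sum_{\mathbf b}|\kappa_d(\mathbf b)|,\label{A1}\\
P^{-2j}\sideset{}{'}\sum_{\mathbf b}t(\mathbf b)\kappa_{d_0}(\mathbf b)=M(j,d_0)+O(1).\label{A2}
\end{gather}

Let $\mathbf b$ be generic. Its entries are positive integers not exceeding $P^{Cj}$, so Lemma \ref{FKM} applies to all but $O(1)$ primes $\ell\in\mathscr L$. Consequently
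\begin{equation}\label{A3}
c(\mathbf b)\ll P^{-1/2},\qquad\sum_{\ell\in\mathscr L}c_\ell(\mathbf b)^2\ll1.
\end{equation}
We apply Lemma \ref{distinct} to the real numbers $z_\ell=c_\ell(\mathbf b)/|\mathscr L|$, with $w=d$ and with $w=d_0$. Here $Z=c(\mathbf b)$, $\sigma\ll|\mathscr L|^{-1}$ and $H=\eta_w\kappa_w(\mathbf b)$, where $\eta_w:=w!\,|\mathscr Q_w|/|\mathscr L|^w\in[\frac12,1]$ does not depend on $\mathbf b$. As $d_0$ is even, we obtain
\begin{gather}
|\kappa_d(\mathbf b)|\ll|c(\mathbf b)|^d+|\mathscr L|^{-d},\label{A4}\\
0\le c(\mathbf b)^{d_0}\le2\eta_{d_0}\kappa_{d_0}(\mathbf b)+O(|\mathscr L|^{-d_0}).\label{A5}
\end{gather}
From \eqref{A1}, \eqref{A3}, \eqref{A4} and $t(\mathbf b)\ge1$ we deduce that
\[
M\lessapprox1+P^{2j-d}+P^{-(d-d_0)/2}\,P^{-2j}\sideset{}{'}\sum_{\mathbf b}t(\mathbf b)c(\mathbf b)^{d_0}.
\]
There is no absolute value on the right of \eqref{A5}, so \eqref{A2} yields
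\[
P^{-2j}\sideset{}{'}\sum_{\mathbf b}t(\mathbf b)c(\mathbf b)^{d_0}\lessapprox M(j,d_0)+1+P^{2j-d_0}.
\]
Since $P^{2j-d}\le P^{-(d-d_0)/2}P^{2j-d_0}$, the lemma follows.
\end{proof}

For the second step we need to know that an arbitrary subset of $G_q$ expands when it is multiplied by primes of $\mathscr P$.

\begin{lemma}\label{energy}
Let $r,d\ge1$. There are numbers $D_q\ge0$ with
\begin{equation}\label{Dq}
\E_{q\in\mathscr Q_d}D_q\lessapprox P^{4r-d}
\end{equation}
and with the following property. Let $q\in\mathscr Q_d$, let $\mathscr A\subset G_q$ have $A$ elements, and let $\nu(y)$ be the number of $(a,p_1,\dots,p_r)\in\mathscr A\times\mathscr P^r$ with $ap_1\cdots p_r\equiv y\pmod q$. Then
\[
\sum_{y\in G_q}\nu(y)^2\ll A\big(P^r+A+(AD_q)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $\mathscr W$ be the set of rational numbers $p_1\cdots p_r/(p_{r+1}\cdots p_{2r})$ with $p_1,\dots,p_{2r}\in\mathscr P$ distinct. Let $D_q$ be the number of ordered pairs of distinct elements of $\mathscr W$ that are congruent modulo $q$. Since $|\mathscr W|\le P^{2r}$, \eqref{Dq} follows from \eqref{div}.

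For a character $\chi$ modulo $q$, Lemma \ref{distinct} with $u=v=r$ gives
\[
\Big|\sum_{p\in\mathscr P}\chi(p)\Big|^{2r}\le2\,(r!)^2\sum_{w\in\mathscr W}\chi(w)+O(P^r).
\]
The sum on the right is real, because $\mathscr W$ is closed under inversion. Multiplying by $|\sum_{a\in\mathscr A}\chi(a)|^2$ and averaging over $\chi$, we find that
\[
\sum_y\nu(y)^2\ll AP^r+\sum_{y\in G_q}n(y)\varrho(y),
\]
where $n(y):=|\{w\in\mathscr W:w\equiv y\ (\mathrm{mod}\ q)\}|$ and $\varrho(y):=|\{a\in\mathscr A:ay\in\mathscr A\}|$. Now $\varrho(y)\le A$, $\sum_y\varrho(y)=A^2$ and $\sum_yn(y)(n(y)-1)=D_q$. By the Cauchy--Schwarz inequality,
\[
\sum_yn(y)\varrho(y)\le A^2+\sum_{n(y)\ge2}(n(y)-1)\varrho(y)\le A^2+D_q^{1/2}A^{3/2}.\qedhere
\]
\end{proof}

We shall twice use H\"older's inequality in the form
\begin{equation}\label{Holder}
\sum\nu|f|\le\Big(\sum\nu\Big)^{1/2}\Big(\sum\nu^2\Big)^{1/4}\Big(\sum|f|^4\Big)^{1/4}\qquad(\nu\ge0).
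\end{equation}

\begin{lemma}\label{stepB}
Let $d$ be a positive multiple of $8$, let $r=3d/8$ and let $0\le j\le r$. If $M(j,d)\lessapprox1$, then $M(j+r,d)\lessapprox P^{d/2}$.
\end{lemma}

\begin{proof}
Put $Q=P^d$, $R=P^{j+r}$ and $g=g_{q,j+r}$. Then $\varphi(q)\asymp q\asymp Q$, $R\le Q^{3/4}$ and $g\ll R^{1/2}$. Let $RZ_q$ be the number of ordered pairs of distinct elements of $\mathscr B_{j+r}$ that are congruent modulo $q$. By \eqref{div}, we have $\E_qZ_q\lessapprox R/Q$.

According to \eqref{defK}, $K_q$ is a linear combination of the characters of $G_q$ with coefficients of modulus at most $\sqrt q/\varphi(q)$. Parseval's identity therefore gives
\begin{equation}\label{B1}
\E_{a\in G_q}|g(a)|^2\le\frac{q}{R\varphi(q)^2}\sum_{\chi\bmod q}\Big|\sum_{b\in\mathscr B_{j+r}}t(b)\chi(b)\Big|^2\ll1+Z_q.
\end{equation}
If $Z_q>1$, it follows that $\E_a|g(a)|^4\ll RZ_q$. Such moduli contribute $\lessapprox R^2/Q\le Q^{1/2}$ to $M(j+r,d)$.

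Now let $Z_q\le1$, and put $T_q:=\E_a|g_{q,j}(a)|^4$. For $U\ge1$ define
\[
\mathscr A:=\{a\in G_q:|g(a)|\ge U\},\qquad A:=|\mathscr A|,\qquad Y:=U^4A/Q.
\]
We estimate $Y$, and may assume that $A\ge1$. We have
\[
g(a)=P^{-r/2}\sum_{p_1,\dots,p_r\in\mathscr P}g_{q,j}(ap_1\cdots p_r).
\]
Let $\nu$ be as in Lemma \ref{energy}, so that $\sum_y\nu(y)=AP^r$. By \eqref{Holder},
\[
UA\le P^{-r/2}\sum_y\nu(y)|g_{q,j}(y)|\ll A^{1/2}\Big(QT_q\sum_y\nu(y)^2\Big)^{1/4}.
\]
Taking fourth powers and applying Lemma \ref{energy}, we get
\[
Y\ll T_q\big(P^r+A+(AD_q)^{1/2}\big).
\]
On the other hand, \eqref{B1} gives $U^2A\ll Q$, that is, $A\ll Q/Y$. Inserting this and considering the three terms separately, we arrive at
\[
Y\ll T_qP^r+(T_qQ)^{1/2}+T_q^{2/3}(QD_q)^{1/3}.
\]
We sum this over the $O(\log P)$ powers of two $U$ with $1\le U\ll R^{1/2}$. The classes with $|g(a)|<1$ contribute at most $1$, so
\[
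\E_a|g(a)|^4\lessapprox1+T_qP^r+(T_qQ)^{1/2}+T_q^{2/3}(QD_q)^{1/3}.
\]
Finally we average over $q$. By hypothesis $\E_qT_q\lessapprox1$, so H\"older's inequality and \eqref{Dq} give
\[
M(j+r,d)\lessapprox Q^{1/2}+P^r+P^{4r/3}\ll P^{d/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
For $h=1$ we have $j=0$, and the assertion follows from \eqref{Kbasic}. Suppose that it holds for $h$. In particular $M(3h-3,8h)\lessapprox1$. Lemma \ref{stepB}, with $d=8h$ and $r=3h$, gives
\[
M(6h-3,8h)\lessapprox P^{4h}.
\]
Now let $j=6h-3=3(2h-1)$ and $d\ge16h$. By Lemma \ref{stepA} with $d_0=8h$, the moment in the theorem is
\[
\lessapprox1+P^{-4h}\big(P^{4h}+P^{4h-6}\big)\ll1.
\]
This is the assertion for $2h$. \hfill$\square$

\section{Prime number theorem and functional equation}

In this section we collect the facts about automorphic $L$-functions that we need. All of them are unconditional.

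\begin{lemma}\label{PNT}
Let $\pi$ be an irreducible unitary cuspidal representation of $GL_m(\A_\Q)$, $m\ge1$.
\begin{enumerate}
\item[(i)] The series $\sum_n|\lambda_\pi(n)|^2n^{-1-\varepsilon}$ converges for every $\varepsilon>0$.
\item[(ii)] We have $\sum_{p\le x}|\lambda_\pi(p)|^2\log p\sim x$.
\item[(iii)] Let $\pi'$ be a self-contragredient irreducible unitary cuspidal representation of $GL_{m'}(\A_\Q)$ such that $\pi\not\cong\pi'\otimes|\det|^{\mathrm it}$ for all real $t$. Then $\sum_{p\le x}\lambda_\pi(p)\lambda_{\pi'}(p)\log p=o(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n$ prime to the conductor of $\pi$, Cauchy's identity shows that $|\lambda_\pi(n)|^2$ is at most the $n$th coefficient of $L(s,\pi\times\tilde\pi)$, whose Dirichlet series converges for $\re s>1$ \cite{JS}. The ramified primes are handled by \eqref{LRS}. This gives (i).

Put $a_\pi(p^\nu)=\sum_j\alpha_\pi(p,j)^\nu$. The non-vanishing of $L(s,\pi\times\tilde\pi)$ on $\re s=1$ \cite{Sha} and the Wiener--Ikehara theorem give
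\[
\sum_{p^\nu\le x}|a_\pi(p^\nu)|^2\log p\sim x
\]
(see \cite{LWY}). By \eqref{LRS}, the terms with $\nu>m^2$ contribute $o(x)$. Hypothesis H, proved by Jiang \cite{Jiang}, states that $\sum_p|a_\pi(p^\nu)|^2(\log p)^2p^{-\nu}<\infty$ for each fixed $\nu\ge2$. By partial summation, each $\nu$ with $2\le\nu\le m^2$ also contributes $o(x)$. This gives (ii).

Part (iii) is contained in \cite[Theorem 3]{WuYe}, where Hypothesis H is now supplied by \cite{Jiang}.
\end{proof}

\begin{lemma}\label{FE}
Let $\pi$ be an irreducible unitary cuspidal representation of $GL_m(\A_\Q)$, $m\ge2$, of conductor $N$, and put $\beta(n):=\lambda_\pi(n)/\sqrt n$. Let $V$ be smooth and compactly supported in $(0,\infty)$. There is a function $V^*$, satisfying $V^*(u)\ll_{\pi,V,B}(1+u)^{-B}$ for all $B\ge0$, with the following property. For $y>0$, $(q,N)=1$ and every even primitive character $\chi$ modulo $q$,
\[
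\sum_n\beta(n)\chi(n)V\Big(\frac ny\Big)
=w_q\,\chi(N)\Big(\frac{\tau(\chi)}{\sqrt q}\Big)^m
\sum_n\overline{\beta(n)\chi(n)}\,V^*\Big(\frac{ny}{Nq^m}\Big),
\]
where $w_q$ has modulus $1$ and depends only on $\pi$ and $q$.
\end{lemma}

\begin{proof}
The function $L(s,\pi\otimes\chi)=\sum_n\lambda_\pi(n)\chi(n)n^{-s}$ is entire and of polynomial growth in vertical strips. It satisfies the functional equation
\[
L(s,\pi\otimes\chi)=w_q\,\chi(N)\Big(\frac{\tau(\chi)}{\sqrt q}\Big)^m(Nq^m)^{\frac12-s}
\frac{L_\infty(1-s,\tilde\pi)}{L_\infty(s,\pi)}L(1-s,\tilde\pi\otimes\overline\chi)
\]
(see \cite{BR,Luo}), and $\lambda_{\tilde\pi}(n)=\overline{\lambda_\pi(n)}$. Let $\widehat V$ be the Mellin transform of $V$. Mellin inversion gives the stated identity with
\[
V^*(u)=\frac1{2\pi\mathrm i}\int_{(2)}\widehat V(-s)\frac{L_\infty(\frac12+s,\tilde\pi)}{L_\infty(\frac12-s,\pi)}u^{-s}\,\mathrm ds.
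\]
By \eqref{LRS} the integrand is holomorphic for $\re s\ge0$, and it decays rapidly on vertical lines. The bound for $V^*$ follows on moving the contour to $\re s=0$ or to $\re s=B$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Theorem \ref{thm1} will be deduced at the end of this section from the following lower bound.

\begin{theorem}\label{thm4}
Let $\pi$ be an irreducible unitary cuspidal representation of $GL_m(\A_\Q)$, $m\ge2$. For every $\varepsilon>0$ and all $x\ge1$,
\[
S(x):=\sum_{n\le x}|\lambda_\pi(n)|\gg_{\pi,\varepsilon}x^{1/2+11/(16m)-\varepsilon}.
\]
\end{theorem}

Since $S(x)\ge1$, we may assume that $x$ is large. Fix a power of two $h\ge2$ and put
\[
k:=8h,\qquad j:=3(h-1),\qquad z:=x^{1/k},\qquad y:=z^j,\qquad Q_0:=\frac{(xy)^{1/m}}z.
\]
Implied constants may now depend on $\pi$ and $h$.

We first choose the set $\mathscr P$. By Lemma \ref{PNT}(ii), the sum of $|\lambda_\pi(p)|^2$ over $z/2<p\le z$ is asymptotic to $z/(2\log z)$. The primes with $|\lambda_\pi(p)|\le\frac12$ account for a proportion at most $\frac14+o(1)$ of it, and $|\lambda_\pi(p)|\le mz^{\theta_m}$ throughout. A dyadic decomposition thus gives a number $U$ and a set $\mathscr P$ of primes in $(z/2,z]$, of cardinality $P$ say, such that
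\begin{equation}\label{pool}
U<|\lambda_\pi(p)|\le2U\quad(p\in\mathscr P),\qquad z(\log z)^{-2}\ll PU^2\ll z.
\end{equation}
In particular $z^{2/(m^2+1)}(\log z)^{-2}\ll P\ll z/\log z$. Hence $\mathscr P\subset(2P,P^C]$ with $C=m^2+1$, and the results of Section 2 apply. As $\log P\asymp\log x$, the symbol $\lessapprox$ now hides factors $x^\varepsilon$.

With $\beta(n)=\lambda_\pi(n)/\sqrt n$ as before, put
\[
\Sigma:=\sum_{n\le x}|\beta(n)|.
\]

\begin{lemma}\label{mult}
We have $\Sigma^2\gtrapprox P^k$ and $S(x)\gtrapprox(x/z)^{1/2}\,\Sigma$.
\end{lemma}

\begin{proof}
Let $t\ge1$ and let $r\ge0$ be an integer with $tz^r\le x$. An integer not exceeding $x$ has at most $2k$ prime factors in $\mathscr P$. So each $n\le t$ is coprime to $\gg P^r$ products $b$ of $r$ distinct primes of $\mathscr P$, and each integer has $O(1)$ representations as such a product $nb$. By multiplicativity and \eqref{pool},
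\begin{equation}\label{super}
S(x)\gg S(t)(PU)^r\gtrapprox S(t)(Pz)^{r/2}.
\end{equation}
Taking $t=1$ and $r=k$ gives $\Sigma\ge S(x)x^{-1/2}\gtrapprox P^{k/2}$.

Next, for any $t\in[1,x]$ take $r$ as large as possible, so that $z^r>x/(tz)$. Then \eqref{super} gives $S(t)t^{-1/2}\lessapprox S(x)(z/x)^{1/2}$ uniformly in $t$. The second assertion follows by partial summation.
\end{proof}

\begin{lemma}\label{uncertainty}
Let $d\ge k$ be an integer such that $Q:=P^d\le Q_0$. Then $\Sigma^2\gtrapprox Q$.
\end{lemma}

\begin{proof}
Since $P^d\le x\le P^{Ck}$, the integer $d$ is bounded in terms of $m$ and $h$. Every $q\in\mathscr Q_d$ satisfies $q\asymp Q$ and is prime to the conductor $N$. Put $X:=\Sigma^2/Q$.

Let $\mathscr B$ be the set of squarefree elements of $\mathscr B_j$. Then $\mathscr B\subset(2^{-j}y,y]$ and $|\mathscr B|\asymp P^j$. By \eqref{pool},
\begin{equation}\label{betab}
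\beta(b)\ll P^{-j/2}\quad(b\in\mathscr B),\qquad\sum_{b\in\mathscr B}|\beta(b)|^2\gtrapprox1.
\end{equation}
Fix a smooth function $V$, compactly supported in $(0,2)$ and equal to $1$ on $[2^{-j},1]$. Note that $2y\le x$. We evaluate in two ways the quantity
\[
I:=\E_{q\in\mathscr Q_d}\frac2{\varphi(q)}\sum_{\substack{\chi\bmod q\\ \text{even, primitive}}}
\ \sum_n\beta(n)\chi(n)V\Big(\frac ny\Big)\sum_{b\in\mathscr B}\overline{\beta(b)\chi(b)}.
\]

First we use orthogonality. For $b\in\mathscr B$,
\[
\frac2{\varphi(q)}\sum_{\substack{\chi\bmod q\\ \text{even, primitive}}}\chi(n)\overline\chi(b)
=\sum_\pm\prod_{\ell\mid q}\Big(\mathbf 1_{\ell\mid \pm n-b}-\frac{\mathbf 1_{\ell\nmid n}}{\ell-1}\Big).
\]
If $\pm n=b$, the product is $1+O(1/P)$. If $\pm n\ne b$ and $n\le x$, the absolute values of the factors have sum $O(1)$ as $\ell$ runs over $\mathscr L$. In that case the average of the product over $q$ is $O(|\mathscr Q_d|^{-1})$. Hence
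\[
\sum_{b\in\mathscr B}|\beta(b)|^2\lessapprox|I|+\Sigma P^{j/2}Q^{-1}.
\]
Since $P^j\le Q$, this and \eqref{betab} give
\begin{equation}\label{Ilower}
1\lessapprox|I|+X^{1/2}.
\end{equation}

Next we use the functional equation. A primitive character $\chi=\prod_{\ell\mid q}\chi_\ell$ satisfies $\tau(\chi)=\prod_{\ell\mid q}\chi_\ell(q/\ell)\tau(\chi_\ell)$. Define $a_q\in G_q$ by $a_qN(q/\ell)^m\equiv1\pmod\ell$ for all $\ell\mid q$. For $(n,q)=1$, \eqref{defK} shows that
\[
\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\ \text{primitive}}}\chi(N)\Big(\frac{\tau(\chi)}{\sqrt q}\Big)^m\overline\chi(n)=\frac{K_q(a_qn)}{\sqrt q}.
\]
Writing $F_q(a):=\sum_{b\in\mathscr B}\overline{\beta(b)}K_q(ab)$, we deduce from Lemma \ref{FE} that
\[
I=\E_{q\in\mathscr Q_d}\frac{w_q}{\sqrt q}\sum_\pm\sum_{(n,q)=1}\overline{\beta(n)}\,V^*\Big(\frac{ny}{Nq^m}\Big)F_q(\pm a_qn).
\]
As $q\ll Q_0$, we have $ny/(Nq^m)\gg z^mn/x$. By the rapid decay of $V^*$, the terms with $n>x$ contribute $O(x^{-1})$. Therefore
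\[
I\ll x^{-1}+Q^{-1/2}\sum_\pm\E_{q\in\mathscr Q_d}\sum_{a\in G_q}\nu_q(a)|F_q(\pm a_qa)|,
\qquad
\nu_q(a):=\sum_{\substack{n\le x\\ n\equiv a\,(q)}}|\beta(n)|.
\]
Clearly $\sum_a\nu_q(a)\le\Sigma$. Using Lemma \ref{PNT}(i) for the diagonal terms and \eqref{div} for the others, we have
\[
\E_q\sum_a\nu_q(a)^2\lessapprox1+X.
\]
Since $d\ge8h$, Theorem \ref{thm3} and \eqref{betab} give
\[
\E_q\sum_a|F_q(\pm a_qa)|^4=\E_q\sum_a|F_q(a)|^4\lessapprox Q.
\]
Applying \eqref{Holder} jointly in $q$ and $a$, we conclude that
\[
|I|\lessapprox x^{-1}+X^{1/4}(1+X)^{1/4}.
\]
Together with \eqref{Ilower}, this yields $1\lessapprox X^{1/4}+X^{1/2}$. Hence $X\gtrapprox1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
If $P^k>Q_0$, then $\Sigma^2\gtrapprox Q_0$ by Lemma \ref{mult}. Otherwise let $d\ge k$ be the largest integer with $P^d\le Q_0$. Lemma \ref{uncertainty} then gives $\Sigma^2\gtrapprox P^d>Q_0/z$. In both cases the second assertion of Lemma \ref{mult} implies that
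\[
S(x)\gtrapprox x^{1/2}(xy)^{1/(2m)}z^{-3/2}
=x^{\frac12+\frac{11}{16m}-\frac3{16hm}-\frac3{16h}}.
\]
It remains to choose $h$ large in terms of $\varepsilon$.
\end{proof}

The passage from Theorem \ref{thm4} to Theorem \ref{thm1} follows the last step of \cite{LiuWu}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $W:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Its Mellin transform is holomorphic for $\re s>0$ and decays rapidly on vertical lines. Since $L(s,\pi)$ is entire,
\[
\sum_n\lambda_\pi(n)W\Big(\frac nx\Big)=\frac1{2\pi\mathrm i}\int_{(1/4)}L(s,\pi)\widehat W(s)x^s\,\mathrm ds\ll x^{1/4}.
\]
For small $\varepsilon>0$ and large $x$, Theorem \ref{thm4} now gives
\begin{align*}
2\sum_{\substack{n\le x\\ \pm\lambda_\pi(n)>0}}|\lambda_\pi(n)|
&\ge\sum_n\big(|\lambda_\pi(n)|\pm\lambda_\pi(n)\big)W\Big(\frac nx\Big)\\
&\ge S(x/2)+O(x^{1/4})\gg x^{1/2+11/(16m)-\varepsilon}.
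\end{align*}
By the Cauchy--Schwarz inequality and Lemma \ref{PNT}(i), the left-hand side is $\ll(x^{1+\varepsilon}\mathscr N_\pi^\pm(x))^{1/2}$. Hence $\mathscr N_\pi^\pm(x)\gg x^{11/(8m)-3\varepsilon}$, which proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Throughout this section $\pi$ is as in Theorem \ref{thm2}.

\begin{lemma}\label{GL4}
For large $t$ there are $\gg_\pi t/\log t$ primes $p\le t$ such that $\lambda_\pi(p)\ne0$ or $\lambda_\pi(p^2)\ne0$.
\end{lemma}

\begin{proof}
By Asgari \& Raghuram \cite[Theorem 1.1]{AR}, a self-contragredient cuspidal representation of $GL_4(\A_\Q)$ is of at least one of the following kinds:
\begin{enumerate}
\item[(a)] a product $\pi_1\boxtimes\pi_2$ of cuspidal representations of $GL_2(\A_\Q)$;
\item[(b)] the Asai transfer or the automorphic induction of a cuspidal representation of $GL_2(\A_E)$, where $E$ is a quadratic field;
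\item[(c)] the transfer of a generic cuspidal representation of $GSp_4(\A_\Q)$.
\end{enumerate}

We treat (a) and (b) together, putting $E=\Q$ in case (a). For all but finitely many primes $p$ that split in $E$, the coefficient $\lambda_\pi(p)$ is the product or the sum of two Hecke eigenvalues, at primes of norm $p$, of fixed unitary cuspidal representations of $GL_2(\A_E)$. If $\sigma$ is such a representation, then $\mathrm{sym}^4\sigma$ is an isobaric sum of unitary cuspidal representations \cite{Kim,KS}. Moreover $|\lambda_\sigma(\mathfrak p)|^4\ll1+|\lambda_{\mathrm{sym}^4\sigma}(\mathfrak p)|$ at unramified primes. Rankin--Selberg theory over $E$ therefore gives $\sum_{\mathrm N\mathfrak p\le t}|\lambda_\sigma(\mathfrak p)|^8\log\mathrm N\mathfrak p\ll t$, and so
\begin{equation}\label{fourth}
\sum_{p\le t,\ p\ \mathrm{split}}\lambda_\pi(p)^4\log p\ll t.
\end{equation}
Let $\eta$ be the character attached to $E$, which is trivial if $E=\Q$. A comparison of central characters shows that $\pi\otimes\eta\cong\pi\otimes|\det|^{\mathrm iu}$ is possible only for $u=0$. Lemma \ref{PNT}(ii) and (iii) thus give
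\[
\sum_{p\le t}(1+\eta(p))\lambda_\pi(p)^2\log p\ge(1+o(1))t.
\]
By \eqref{fourth} and the Cauchy--Schwarz inequality, $\lambda_\pi(p)\ne0$ for $\gg t/\log t$ primes $p\le t$.

In case (c) put $\xi(p):=\lambda_\pi(p)^2-\lambda_\pi(p^2)$. For all but finitely many $p$, this is the $p$th coefficient of $\wedge^2\pi$. By Kim \cite{Kim}, $\wedge^2\pi$ is an isobaric sum of unitary cuspidal representations, so Lemma \ref{PNT}(ii) gives
\[
\sum_{p\le t}\xi(p)^2\log p\ll t.
\]
At least one summand is a Hecke character \cite[\S3]{AR}. Any such summand $\omega$ satisfies $\pi\cong\tilde\pi\otimes\omega$ \cite[\S4]{AR}, whence $\omega^4=1$. Fix one of them, and let $r\ge1$ be its multiplicity. We apply Lemma \ref{PNT}(iii), with $\pi'$ trivial, to the twists by $\omega^{-1}$ of the other summands. This gives
\[
\sum_{p\le t}\xi(p)\overline{\omega(p)}\log p\sim rt.
\]
By the Cauchy--Schwarz inequality, $\xi(p)\ne0$ for $\gg t/\log t$ primes $p\le t$. For these primes $\lambda_\pi(p)$ and $\lambda_\pi(p^2)$ cannot both vanish.
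\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We reverse signs by multiplicativity, as in \cite{Jaa}. By \cite{Qu}, or by Theorem \ref{thm1}, there is an integer $n_0$ with $\lambda_\pi(n_0)<0$. Apply Lemma \ref{GL4} with $t=(x/n_0)^{1/2}$, and discard the primes dividing $n_0$. For each remaining prime $p$ choose $n_p\in\{p,p^2\}$ with $\lambda_\pi(n_p)\ne0$. The integers $n_p$ and $n_0n_p$ are at most $x$, and their coefficients have opposite signs. The pairs $\{n_p,n_0n_p\}$ are disjoint, so $\mathscr N_\pi^\pm(x)\gg_\pi x^{1/2}/\log x$.
\end{proof}

\end{document}
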